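\documentclass[aip,reprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Guaranteed Area of Topological Mixing at Every Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-Anosov stirring protocol sets a minimum growth rate for material lines. The fraction of the fluid that attains this rate has been known only from simulations, such as those of Smith and Warrier for one device at Reynolds numbers up to $100$. We prove lower bounds on this fraction at every Reynolds number. Among tracer pairs with initial separation below a small length $r$, a fraction of at least $cr$ has a finite-size Lyapunov exponent of at least the topological rate. The constant $c$ is explicit and independent of the flow, and the order $r$ is optimal. For no-slip Navier-Stokes flow, the fraction stays above a constant times $1/(Re^4\ln Re)$ at large $Re$, even when $r=0$. Weaker bounds follow for the finite-time Lyapunov exponent. The results hold at the exact topological rate for the device of Smith and Warrier, and at any smaller rate for every pseudo-Anosov protocol.
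\end{abstract}

\maketitle

\begin{quotation}
A loop of dye caught on braiding rods must grow, whatever the fluid. All of that growth could occur on a tiny piece of the loop, so topology alone does not say how much fluid is stretched. Real rods also have a thickness. If the loop is replaced by a necklace of tracers, no rod can escape from it until two neighboring tracers have moved far apart. This turns a statement about the length of a curve into one about an area of fluid, without any reference to viscosity. The Navier-Stokes equations then carry the conclusion from finite separations down to infinitesimal ones, at the cost of a power of the Reynolds number.
\end{quotation}

\section{Initial Discussion}

Laminar mixers rely on chaotic advection\cite{Aref}, whose strength usually depends on the details of the flow. Boyland, Aref, and Stremler\cite{BAS} showed that suitably braided rods guarantee it. Their approach, based on Thurston-Nielsen theory\cite{Thurston,FLP} and isotopy stability\cite{Handel}, has since been extended to ghost rods\cite{Ghost} and aperiodic trajectories\cite{FTBE}.

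The theory does not give the size of the affected region. Finn, Cox, and Byrne\cite{FCB} and Vikhansky\cite{Vikhansky} examined this region numerically. Thiffeault, Gouillart, and Finn\cite{Size} noted that no theory predicts its size from the size and paths of the rods. The closest rigorous result known to us is Boyland's\cite{Boyland}: the $L^1$ and $L^\infty$ norms of the gradient of a generic advected scalar grow at least at the topological rate. Such norms can be carried by an arbitrarily small area.

Smith and Warrier\cite{SW} made the question quantitative. They computed the fraction of the fluid whose finite-time Lyapunov exponent (FTLE) exceeds the topological rate, for a three-rod device at rod Reynolds numbers from $0.2$ to $100$. It lay between $1/6$ and $1/5$ in the Stokes regime, dipped as less fluid was entrained, and then rose with inertia. This leaves open how small the fraction can become for other devices, fluids, or Reynolds numbers.

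We give what are, to our knowledge, the first proven lower bounds that address this question. After describing the devices (see \ref{ssec:BSD}), we identify the stretching factors forced by a braid (see \ref{ssec:Top}), derive a velocity estimate that is polynomial in the Reynolds number (see \ref{ssec:NS}), and define the area measures (see \ref{ssec:Measure}). Theorem~\ref{thm:kin} is then a bound for all fluid motions, Theorem~\ref{thm:NS} strengthens it for Navier-Stokes flow, and Theorem~\ref{thm:sharp} shows that the first bound has the optimal order.

\section{Background}

\subsection{Batch Stirring Device}\label{ssec:BSD}

The container is a bounded convex planar region, either smooth or polygonal. It holds three or more circular rods of radius $R\le1$, which touch neither the wall nor each other. The rods move rigidly, with translational and angular velocities that are Lipschitz in time. Their motion repeats, up to a permutation, with period $T$. We write $\Omega_t$ for the open fluid domain, $\Omega=\Omega_0$, and $|\Omega|$ for its area.

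A \emph{fluid motion} is any continuous family of homeomorphisms $f^t:\overline\Omega\to\overline\Omega_t$, with $f^0$ the identity. It need not be periodic or obey any equation.

The device of Ref.~\onlinecite{SW} will be called the \emph{reference device}. Its container is $[-2,2]\times[-1.5,1.5]$, and its rods have $R=0.2$ and centers $(-1,0)$, $(0,0)$, $(1,0)$. Neighboring rods switch places by half turns about their midpoint, while the third rests. One period executes the braid $(\sigma_2^{-1}\sigma_1)^3$, read from left to right.

\subsection{Topological Theory}\label{ssec:Top}

For a closed curve $\alpha$ in $\overline\Omega$, let $\ell(\alpha)$ be the least length in its free homotopy class. The class of $f^{nT}(\alpha)$ depends only on $\alpha$, $n$, and the braid $\beta$, and we denote it by $\beta^n\alpha$. We use the following consequence of Thurston-Nielsen theory\cite{FLP,Boyland}. If $\beta$ is pseudo-Anosov (pA) with expansion factor $\lambda>1$, and $\alpha$ is a simple curve enclosing at least two rods but not all of them, then
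\begin{equation}
\ell(\beta^n\alpha)\ge c_\alpha\lambda^n,\qquad c_\alpha>0. \label{eq:TN}
\end{equation}
The topological rate is $\Lambda_{pA}=T^{-1}\ln\lambda$. The reference device has $\lambda=\phi^6$, where $\phi$ is the golden ratio.

Let $0<\eta\le1/4$, and let $\gamma$ be a piecewise smooth closed curve in $\Omega$, of length $L$, lying farther than $3\eta$ from $\partial\Omega$. We say that $(\gamma,\eta)$ \emph{forces} a factor $K\ge1$ in $n$ periods if
\begin{equation}
\ell(\beta^n\gamma)\ge(1+\eta)^4KL. \label{eq:forced}
\end{equation}
This condition involves only the braid and the geometry. It makes $\gamma$ noncontractible, so $L>6\eta$. The identity braid and the full twist preserve $\ell$, and force no factor at all.

\begin{lemma}\label{lem:top}
Let $\beta$ be pA.

(a) There are $\kappa>0$ and one pair $(\gamma,\eta)$ that forces every $K\in[1,\kappa\lambda^n]$ in $n$ periods, for all $n$.

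(b) For given $n$, each $K\in[1,\lambda^n)$ is forced by some pair.

(c) In the reference device, one pair forces $K=\lambda^n$ in $n$ periods, for all $n\ge1$.
\end{lemma}

\begin{proof}
Part (a) follows from eq.~(\ref{eq:TN}). For (b), suppose that $\ell(\beta^n\alpha)\le K\ell(\alpha)$ for all $\alpha$. Iterating would contradict eq.~(\ref{eq:TN}), so some class has $\ell(\beta^n\alpha)>K\ell(\alpha)$. Choose an interior curve $\gamma$ of nearly minimal length in this class, and then choose $\eta$ small.

For (c), recall the standard description of three-rod braids by integer matrices\cite{BAS}. Simple curves enclosing two rods are labeled by coprime pairs $\pm(p,q)$. A taut representative traverses the left gap $2|p|$ times and the right gap $2|q|$ times. The generators act by $\sigma_1(p,q)=(p+q,q)$ and $\sigma_2^{-1}(p,q)=(p,p+q)$. After $n$ periods, the curve $(1,0)$ has become $(F_{6n+1},F_{6n})$, a pair of Fibonacci numbers.

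When $p\ge q\ge0$, the taut curve makes $p$, $p-q$, and $q$ half turns around the left, middle, and right rods. A further $2q$ strands pass on one side of the middle rod. In each gap, $q$ of the traverses join the bottom of one rod to the top of the other. Each of these consists of an inner tangent and two arcs, with length
\[
d=\sqrt{1-4R^2}+2R\arcsin 2R .
\]
The other traverses are horizontal unit segments. This curve is locally shortest. It is therefore shortest in its class, because a planar domain is nonpositively curved in its path metric\cite{Bishop}. Thus
\begin{equation}
\ell(p,q)=(2+2\pi R)p+2dq. \label{eq:length}
\end{equation}
For $R=0.2$ this gives $\ell(p,q)/\ell(1,0)\ge p+0.6639\,q$. On the other hand, $\phi^{6n}=p+q/\phi\le p+0.6181\,q$ for our Fibonacci pair. Since $q/p\ge8/13$, we obtain $\ell(p,q)>1.02\,\lambda^n\ell(1,0)$ for every $n\ge1$. Choose $\gamma$ in the class $(1,0)$, and then $\eta$, as in (b).
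\end{proof}

\subsection{Fluid Equations}\label{ssec:NS}

Theorem~\ref{thm:NS} concerns the Navier-Stokes equations
\begin{equation}
\partial_tu+u\cdot\nabla u+\nabla P=\nu\Delta u,\qquad\nabla\cdot u=0, \label{eq:NS}
\end{equation}
with no slip on the rods and the wall. We fix the device and vary $\nu\in(0,\infty)$, writing
\[
Re=1/\nu,\qquad \varrho=2+Re .
\]
The rod Reynolds number is a fixed multiple of $Re$. The initial velocity is smooth, with $\|u(0)\|_{H^1}\le E$. This includes a start from rest.

We take $u$ to be a strong solution, meaning that $u\in L^2_tH^2_x$ and $\partial_tu,\nabla P\in L^2_tL^2_x$, with spatial derivatives locally bounded away from the boundary. This is the usual class for smooth data in two dimensions\cite{CF,Inoue,Serrin}. Planar $H^2$ functions are log-Lipschitz, so $u$ generates an area-preserving fluid motion, which is spatially smooth in the interior.

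From here on, $c$ and $C$ are positive constants that depend only on the device, its protocol, $E$, $\gamma$, and $\eta$. They do not depend on $Re$, $n$, $K$, or the separation $r$.

With no-slip walls, the classical bound on the largest value of the enstrophy is exponential in a power of $Re$.\cite{CF} We avoid it by working with the time integral
\begin{equation}
N=1+\int_0^{nT}\|u\|_{H^2(\Omega_t)}\,dt .
\end{equation}
To estimate $N$ in a moving domain, we combine the division by enstrophy of Foias, Guillop\'e, and Temam\cite{FGT} with the frequency splitting of Brezis and Gallou\"et\cite{BG}.

\begin{lemma}\label{lem:N}
$N\le Ce^{Cn}\varrho^2(\ln\varrho)^{1/2}$.
\end{lemma}

\begin{proof}
Cut off the stream function of each rod's rigid motion outside a fixed collar of that rod. This produces a divergence-free field $U$ with the boundary values of $u$. It is independent of $\nu$, and $U$, $\nabla U$, $\nabla^2U$, $\partial_tU$ are bounded. Put
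\[
v=u-U,\quad y=\|\nabla v\|_2^2,\quad Y=1+y,\quad Z=\|v\|_{H^2}.
\]

\emph{Energy.} Testing eq.~(\ref{eq:NS}) with $v$ gives
\[
\frac{d}{dt}\|v\|_2^2+\nu y\le C\left(\|v\|_2^2+1+\nu\right).
\]
For $\nu$ above a fixed constant, Poincar\'e's inequality absorbs $C\|v\|_2^2$ into $\nu y/2$. For smaller $\nu$ we use Gronwall's inequality. In both cases, with $M=Ce^{Cn}\ge1$,
\begin{equation}
\sup_{t\le nT}\|v\|_2^2\le M,\qquad\int_0^{nT}Y\,dt\le M\varrho. \label{eq:energy}
\end{equation}

\emph{Enstrophy.} Let $w=\partial_tv+U\cdot\nabla v-v\cdot\nabla U$. Then $w+\nabla P-\nu\Delta v=g$, where
\[
g=\nu\Delta U-\partial_tU-U\cdot\nabla U-v\cdot\nabla v-2v\cdot\nabla U .
\]
The field $w$ is obtained by pulling $v$ back to $\Omega$ along the flow of $U$, differentiating in time, and pushing forward. For smooth $v$ it is therefore divergence-free and zero on $\partial\Omega_t$. Hence $\int w\cdot\nabla P=0$, and the transport theorem gives
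\[
\left|y'+2\int w\cdot\Delta v\right|\le Cy .
\]
The error terms here are bounded pointwise by $C|\nabla v|(|\nabla v|+|v|)$. Both facts extend to strong solutions by mollifying the pulled-back field in time. Testing with $w$ now yields
\[
\|w\|_2^2+\nu y'\le\|g\|_2^2+C\nu y .
\]
The $H^2$ estimate for the stationary Stokes problem holds for smooth boundaries\cite{CF} and convex corners\cite{KO}. It reads $\nu Z\le C\|g-w\|_2$, with a constant that is uniform over the compact family $\Omega_t$. Also
\[
\|g\|_2^2\le C\left((1+\nu)^2+y+\|v\|_\infty^2\,y\right).
\]
Combining these three inequalities and dividing by $\nu^2Y$,
\begin{equation}
Re\,(\ln Y)'+c\,\frac{Z^2}{Y}\le C\varrho^2\left(1+\|v\|_\infty^2\right). \label{eq:FGT}
\end{equation}

\emph{Closing the estimate.} Extend $v$ to the plane by an operator that is bounded on $L^2$, $H^1$, and $H^2$, uniformly in $t$. Split its Fourier integral at wavenumbers $k_1<k_2$. The Cauchy-Schwarz inequality on each part gives
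\[
\|v\|_\infty^2\le C\left(k_1^2M+Y\ln(k_2/k_1)+Z^2/k_2^2\right).
\]
Choose $k_1=\sqrt{Y/M}$ and $k_2=Q\varrho\sqrt Y$. For a large constant $Q$, the last term is absorbed by the left side of eq.~(\ref{eq:FGT}), leaving
\[
Re\,(\ln Y)'+c\,Z^2/Y\le C\varrho^2\ln(\varrho M)\,Y .
\]
Integrate, using $Y\ge1$, $Y(0)\le C$, and eq.~(\ref{eq:energy}). This gives $\int Z^2/Y\le CM\varrho^3\ln(\varrho M)$, and so
\[
\Big(\int Z\Big)^2\le\int\frac{Z^2}{Y}\int Y\le CM^2\varrho^4\ln(\varrho M).
\]
Since $\|u\|_{H^2}\le Z+C$, the lemma follows.
\end{proof}

\subsection{Measuring the Mixing}\label{ssec:Measure}

Fix the number of periods $n\ge1$. A pair of fluid particles $x$, $x+\xi$ \emph{separates by $K$} if
\[
|f^t(x+\xi)-f^t(x)|>K|\xi|\quad\text{for some }t\le nT .
\]
If $\tau$ is the infimum of such times, then $\tau^{-1}\ln K$ is the finite-size Lyapunov exponent (FSLE) of the pair\cite{Aurell}. A pair that separates by $\lambda^n$ thus has an FSLE of at least $\Lambda_{pA}$.

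Our main measure is the fractional area of separating pairs, averaged over offsets of length at most $r$:
\begin{equation}
A_r(K)=\frac{1}{\pi r^2}\int_{|\xi|\le r}\frac{|\mathcal E_\xi|}{|\Omega|}\,d\xi .
\end{equation}
Here $\mathcal E_\xi$ is the set of $x$ for which $x$ and $x+\xi$ lie in $\Omega$ and separate by $K$.

For smooth motions, let $J^t=Df^t$ be the Jacobian matrix, with operator norm $\|J^t\|$. We set
\begin{equation}
S(x)=\max_{t\le nT}\|J^t(x)\|,\qquad A_0(K)=\frac{|\{S>K\}|}{|\Omega|}.
\end{equation}
This is the corresponding area for the infinitesimal-size Lyapunov exponent of Karrasch and Haller\cite{KH}.

Finally, the FTLE at a fixed time is $t^{-1}\ln\|J^t\|$, and its area measure is
\begin{equation}
a_t(K)=|\{\|J^t\|>K\}|/|\Omega| .
\end{equation}
The fractional area $A_{pA}$ of Ref.~\onlinecite{SW} is $a_T(\lambda)$.

\section{Results}

Throughout, write $K_1=(1+\eta)K$ and $K_2=(1+\eta)^2K<2K$. Let $\mathcal U$ be the set of points within $2\eta$ of $\gamma$. We begin with the bound that needs no fluid equations.

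\begin{theorem}\label{thm:kin}
Suppose that $(\gamma,\eta)$ forces $K$ in $n$ periods. For every fluid motion and every $0<r\le\eta R/K$,
\begin{equation}
A_r(K)\ge A_r(K_2)\ge\frac{\pi\eta^4}{108\,L\,|\Omega|}\;r. \label{eq:kin}
\end{equation}
This remains true if only pairs with $x\in\mathcal U$ are counted.
\end{theorem}

\begin{proof}
Let $m=\lceil(1+\eta)L/r\rceil$ and $s=L/m$. Since $r\le\eta<L$, we have $r/3\le s\le r/(1+\eta)$. Place points $p_1,\dots,p_m$ on $\gamma$ at arclength spacing $s$, with cyclic indices. Define the beads of a necklace by
\[
x_i=p_i+z+z_i,\qquad|z|<\eta,\quad|z_i|<\eta s/2 .
\]
Each link $x_{i+1}-x_i$ has length at most $(1+\eta)s\le r$, so the polygon through the beads has length at most $(1+\eta)L$. Corresponding points of the polygon and of $\gamma$ are less than $\eta+r\le2\eta$ apart. The polygon therefore lies in $\mathcal U$ and is homotopic to $\gamma$.

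We claim that every such necklace has a link that separates by $K_2$. Suppose not, and join the moving beads $f^t(x_i)$ by straight segments for $0\le t\le nT$. The segments stay in the convex container. Each has length at most $K_2r\le2\eta R$, and its endpoints lie outside the rods. By the Pythagorean theorem, it stays at least $R\sqrt{1-\eta^2}$ from every rod center.

Push any part of this polygon that lies inside a rod radially out to the rod's surface. The result is a closed curve $\alpha_t$ in $\overline\Omega_t$ that depends continuously on $t$. The push multiplies lengths by at most $(1-\eta^2)^{-1/2}<1+\eta$. The curves $(f^t)^{-1}(\alpha_t)$ form a homotopy in $\overline\Omega$, so $\alpha_{nT}$ belongs to the class $\beta^n\gamma$. Its length is less than
\[
(1+\eta)\,K_2\,(1+\eta)L=(1+\eta)^4KL .
\]
This contradicts eq.~(\ref{eq:forced}) and proves the claim.

Now choose $z$ and the $z_i$ independently and uniformly in their disks. Given $z_i$, the position $x_i$ and the link $x_{i+1}-x_i$ are independent and uniform on disks of radii $\eta$ and $\eta s/2$. Their joint density is thus at most $4/(\pi^2\eta^4s^2)$.

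Let $\mathcal E$ be the set of $(x,\xi)$, with $x\in\mathcal U$ and $|\xi|\le r$, that separate by $K_2$. Some link always belongs to $\mathcal E$, so
\[
1\le m\,\frac{4\,|\mathcal E|}{\pi^2\eta^4s^2},\qquad\text{that is,}\quad|\mathcal E|\ge\frac{\pi^2\eta^4s^3}{4L}.
\]
Divide by $\pi r^2|\Omega|$ and use $s\ge r/3$.
\end{proof}

At the largest permitted separation, the guaranteed fraction is proportional to $R/K$. This ties the affected area to the size of the rods. The counted points $x$ start at least $\eta$ from every solid surface, so the bound is not supplied by fluid that begins in a thin boundary layer.

The same argument gives a concrete statement for the reference device. Seed a square lattice of tracers, parallel to the walls, with spacing $r\le0.08$. The left pair of rods is surrounded by at least $\lceil0.6/r\rceil-1$ disjoint lattice rectangles, whose sides lie between $0.2$ and $0.8$ from the segment joining the two centers. Each has perimeter below $8.4$. If all links of one rectangle stayed shorter than $5r\le2R$ for a period, they would miss the rod centers. The final polygon would have class $(13,8)$ and length below $42$, contrary to eq.~(\ref{eq:length}) applied with arbitrarily small rods. Each rectangle therefore has a link that is stretched fivefold, whatever the fluid.

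The right side of eq.~(\ref{eq:kin}) vanishes with $r$. For a viscous fluid we can supply a floor.

\begin{theorem}\label{thm:NS}
Suppose that $(\gamma,\eta)$ forces $K$ in $n$ periods, and that the motion solves eq.~(\ref{eq:NS}). Put $r_*=K^{-6}N^{-2}$. Then, for $0\le r\le\eta R/K$,
\begin{subequations}
\begin{align}
A_r(K)&\ge c\,(r+r_*), \label{eq:NSa}\\
\sup_{t\le nT}a_t(K)&\ge c\,(r_*/N)^{8/7}, \label{eq:NSb}\\
a_{nT}(K)&\ge c\,e^{-CN^2}. \label{eq:NSc}
\end{align}
\end{subequations}
In particular, by Lemmas~\ref{lem:top} and~\ref{lem:N}, one period of the reference device gives, at every Reynolds number,
\begin{equation}
A_r(\lambda)\ge c\left(r+\frac1{\varrho^4\ln\varrho}\right), \label{eq:main}
\end{equation}
as well as $\sup_{t\le T}a_t(\lambda)\ge c\varrho^{-7}$ and $A_{pA}\ge ce^{-C\varrho^4\ln\varrho}$.
\end{theorem}

\begin{proof}
We will show that at separations below a small multiple of $r_*$, too few pairs behave nonlinearly to account for Theorem~\ref{thm:kin}. Integrating velocity derivatives along trajectories and discarding an exceptional set follows the approach of Crippa and De Lellis\cite{CDL}, here at one higher derivative.

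\emph{Linearization.} Define
\[
G(x)=\int_0^{nT}|\nabla^2u(f^t(x),t)|\,dt .
\]
Area preservation and Minkowski's inequality give $\|G\|_2\le N$. Differentiating $\partial_tJ^t=(\nabla u)J^t$ in a unit direction $e$, and applying Duhamel's formula,
\[
\partial_eJ^t=J^t\int_0^t(J^s)^{-1}\,\big(\nabla^2u[J^se]\big)\,J^s\,ds .
\]
A $2\times2$ matrix of determinant one has the same norm as its inverse. Hence
\begin{equation}
\|\partial_eJ^t\|\le G\,\max_{s\le t}\|J^s\|^4. \label{eq:dJ}
\end{equation}

For $x\in\mathcal U$ and $|\xi|\le r$, the segment $I=[x,x+\xi]$ lies in $\Omega$. Call the pair \emph{tame} if $\int_IG\,dl\le\eta/(64K^3)$. For fixed $\xi$, this integral has $L^2$ norm at most $rN$ as a function of $x$. By Chebyshev's inequality, the pairs that are not tame make up a fraction of at most
\begin{equation}
CK^6N^2r^2=Cr^2/r_*, \label{eq:wild}
\end{equation}
in the normalization used for $A_r$.

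Suppose that a pair is tame and that $\|J^t(x)\|\le K_1$ for all $t\le\tau$. Then
\begin{equation}
\|J^t(x')-J^t(x)\|\le\eta K/4\qquad(x'\in I,\ t\le\tau). \label{eq:lin}
\end{equation}
To see this, move $x'$ along $I$ starting from $x$. As long as $\max_{t\le\tau}\|J^t\|\le2K$ on the part traversed, eq.~(\ref{eq:dJ}) bounds the difference by $16K^4\int_IG\le\eta K/4$. Since $K_1+\eta K/4<2K$, continuity carries the bound to the end of $I$.

\emph{Infinitesimal separations.} Apply Theorem~\ref{thm:kin} at the separation $r_1=c_1r_*$, with a small constant $c_1\le\eta R$. This is permitted because $r_*\le1/K$. A fraction of at least $cr_1$ of the pairs separates by $K_2$, while a fraction of at most $Cc_1r_1$ is not tame. If $c_1$ is small enough, a fraction of at least $cr_1/2$ is both tame and separating.

Every such pair has $S(x)>K_1$. Otherwise eq.~(\ref{eq:lin}) would give $\|J^t\|<K_2$ on $I$ for all $t\le nT$, and the pair could not separate. Therefore
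\begin{equation}
|B|\ge cr_*,\qquad B=\{x\in\mathcal U:S(x)>K_1\}. \label{eq:B}
\end{equation}
This proves eq.~(\ref{eq:NSa}) for $r=0$.

\emph{Positive separations.} For $x\in B$, let $\tau$ be the first time at which $\|J^\tau(x)\|=K_1$. If $\xi$ lies within a small angle of the most stretched direction, depending only on $\eta$, then $|J^\tau(x)\xi|>(1+\eta/2)K|\xi|$. If the pair is also tame, integrating eq.~(\ref{eq:lin}) along $I$ shows that it separates by $K$. Equations~(\ref{eq:wild}) and~(\ref{eq:B}) give
\[
A_r(K)\ge cr_*-Cr^2/r_* .
\]
This proves eq.~(\ref{eq:NSa}) when $r$ is below a small fixed multiple of $r_*$. Theorem~\ref{thm:kin} covers larger $r$.

\emph{A common intermediate time.} Along a trajectory, $\ln\|J^t\|$ starts at zero and grows at a rate of at most $|\nabla u|$. For $x\in B$ it follows that
\[
\int_0^{nT}\mathbf 1_{\{\|J^t(x)\|>K\}}\,|\nabla u(f^t(x),t)|\,dt\ge\ln(1+\eta).
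\]
Integrate over $B$, and apply H\"older's inequality with the Sobolev bound $\|\nabla u\|_8\le C\|u\|_{H^2}$. The result is $|B|\le CN\sup_ta_t(K)^{7/8}$, which proves eq.~(\ref{eq:NSb}).

\emph{The final time.} Trudinger's inequality\cite{Trudinger} provides $b>0$, uniform in $t$, for which
\[
\int_{\Omega_t}\exp\left(b\,|\nabla u|^2/\|u\|_{H^2}^2\right)dx\le C .
\]
Let $\Theta(x)=\int_0^{nT}|\nabla u(f^t(x),t)|\,dt$. Jensen's inequality in time, with weight proportional to $\|u\|_{H^2}$, gives $\int_\Omega\exp(b\Theta^2/N^2)\le C$. Since $\|J^{nT}\|\le e^\Theta$ and $2\Theta\le b\Theta^2/N^2+N^2/b$,
\begin{equation}
\int_\Omega\|J^{nT}\|^2dx\le Ce^{N^2/b}. \label{eq:L2}
\end{equation}
Put $B'=\{\|J^{nT}\|>K\}$. For $|z|<\eta$, the image of $\gamma+z$ has length at least $(1+\eta)KL$. Points outside $B'$ contribute at most $KL$, so
\[
\int_{(\gamma+z)\cap B'}\|J^{nT}\|\,dl\ge\eta KL .
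\]
Integrating over $z$ gives $\int_{B'}\|J^{nT}\|\,dx\ge\pi\eta^3K$. The Cauchy-Schwarz inequality and eq.~(\ref{eq:L2}) then yield eq.~(\ref{eq:NSc}).
\end{proof}

It remains to ask how much these bounds could be improved. Flows that confine all their strain to thin layers set the limit.

\begin{theorem}\label{thm:sharp}
For the reference device and each $0<\delta\le0.1$, there is a spatially smooth, incompressible, no-slip velocity field with
\[
|u|\le C,\quad\|\nabla u\|_2^2\le C/\delta,\quad\|u\|_{H^2}\le C\delta^{-3/2},
\]
for which $A_r(K)\le Cn(r+\delta)$ whenever $K\ge1$ and $0\le r\le1$.
\end{theorem}

\begin{proof}
Let $\chi$ equal $1$ on $(-\infty,0]$ and $0$ on $[\delta,\infty)$, with a smooth transition on the scale $\delta$. During a switch, let the two moving rods have centers $o_j(t)$ and spin rates $\omega_j(t)$, and let them circle their midpoint $o$ at the rate $\dot\theta$. Set
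\begin{align*}
u={}&\dot\theta\,\chi(|x-o|-0.9)\,(x-o)^\perp\\
&+\sum_j(\omega_j-\dot\theta)\,\chi(|x-o_j|-R)\,(x-o_j)^\perp .
\end{align*}
Each term is divergence-free. The sum matches the two moving rods, and vanishes on the third rod and on the wall. The norm bounds follow by differentiating $\chi$.

Outside three material annuli of width $\delta$, the fluid consists of two pieces, each moving rigidly. A pair at distance at most $r$ keeps that distance throughout the switch, unless its first particle starts the switch within $r$ of an annulus. Such starting points have area at most $C(r+\delta)$. Summing over the $6n$ switches, and using area preservation, proves the bound. For $r=0$, the same reasoning shows that $J^t$ remains a rotation on trajectories that avoid the annuli.
\end{proof}

Take $\delta=r$. For $0<r\le\eta R\lambda^{-n}$, the infimum of $A_r(\lambda^n)$ over incompressible no-slip motions of the reference device then lies between $cr$ and $Cnr$. Theorem~\ref{thm:kin} thus has the optimal order in $r$, and no flow-independent bound is possible at $r=0$.

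Next take $\delta=1/Re$, with $Re$ large. These fields are not claimed to solve eq.~(\ref{eq:NS}), but they obey bounds of the form given in eq.~(\ref{eq:energy}) and Lemma~\ref{lem:N}. Those bounds alone therefore cannot reduce the exponent $4$ in eq.~(\ref{eq:main}) below $1$.

\section{Conclusion}

A pseudo-Anosov braid executed by rods of positive radius stretches a definite fraction of the fluid. At a finite separation $r$, the guaranteed fraction is of order $r$, and it is independent of the Reynolds number and of the constitutive law. Reduced entrainment, which Smith and Warrier identified as the cause of their dip, cannot push the finite-size measure below this floor. For a Newtonian fluid a second floor, polynomial in $1/Re$, survives as $r\to0$. For bounded $Re$ it gives a uniform positive area, as does our bound on $A_{pA}$ itself.

These are worst-case guarantees, and they lie far below the simulated values. They neither prove nor exclude the observed non-monotonic behavior. The strongest of them count a fluid element once it has reached the required stretch. If the stretch must instead be present at the end of the period, our bound is only exponentially small in a power of $Re$, because we cannot rule out the flow undoing its earlier stretching. Whether that bound can be made polynomial, and whether Navier-Stokes flow admits a Reynolds-independent bound at $r=0$, remain open.

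\end{document}
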